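# Exact asymptotics and optimal multiple mixing for the neutral heterochaos baker map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahasi and Tsujii proved that correlations of Hölder observables for the heterochaos baker map with mostly neutral center are $O(n^{-3/2})$, and that this rate is attained. We extend their theorem to correlations of every order. The correlation of $k+1$ centered Hölder observables, at times at least $g$ apart, is $O(g^{-1-k/2})$. We compute its leading term and show that the exponent is optimal for every $k$. For two observables we obtain a complete asymptotic expansion, uniformly across the bifurcation at which the central Lyapunov exponent changes sign. We also find the sharp logarithmic modulus of continuity for the rate $n^{-3/2}$, and prove the invariance principle.

## 1. Introduction

### Setting and previous results

Fix an integer $M\ge2$. Let $p\in(0,1)$ and $q=1-p$. The volume-preserving heterochaos baker map [STY, TY] of $[0,1]^3$ is
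$$
f(x_u,x_c,x_s)=
\begin{cases}
\left(\dfrac{Mx_u}{p}-j,\ \dfrac{x_c+j}{M},\ px_s\right)&\text{if }\dfrac{jp}{M}\le x_u<\dfrac{(j+1)p}{M},\\[3mm]
\left(\dfrac{x_u-p}{q},\ Mx_c-j,\ p+q\,\dfrac{x_s+j}{M}\right)&\text{if }x_u\ge p,\ \dfrac jM\le x_c<\dfrac{j+1}{M},
\end{cases}
$$
where $j\in\{0,\dots,M-1\}$. This is the map $f_{p/M,\,q/M}$ of [TT]. Its center is *mostly neutral* when $p=1/2$.

We ignore null sets, write $E$ for the Lebesgue integral on the cube, and write $\|\cdot\|_\theta$ for the norm of $C^\theta=C^\theta([0,1]^3,\mathbb R)$, $0<\theta\le1$. Put
$$C_n(\varphi,\psi)=E[\varphi\cdot\psi\circ f^n]-E\varphi\,E\psi .$$

The best previous quantitative result at the neutral parameter is the following. It settled a conjecture in [STYY].

> **Theorem (Takahasi–Tsujii [TT]).** If $p=1/2$, then $|C_n(\varphi,\psi)|\le C\|\varphi\|_\theta\|\psi\|_\theta\, n^{-3/2}$ for all $n\geq 1$. For some pair in $C^\theta$ and some $c>0$ one has $|C_n(\varphi,\psi)|\ge c\,n^{-3/2}$ for all $n\ge1$.

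Takahasi [T] proved mixing of all orders, without a rate, and exponential decay of $C_n$ for $p\ne1/2$. More recently, Alves and Bahsoun [AB] treated non-conservative maps with mostly contracting center. Leppänen and Takahasi [LT] proved multiple correlation bounds and normal approximation for compositions of maps with mostly expanding center. Neither paper covers $p=1/2$. To my knowledge, no asymptotic formula for general Hölder observables, and no higher-order rate, was known in the neutral case.

### New results

Let $d\nu(t)=\frac2\pi\sqrt{1-t^2}\,dt$ on $[-1,1]$, and set
$$\rho=2\sqrt{pq},\qquad \kappa=\max(p,q)^\theta,\qquad \lambda=\frac{\kappa}{\rho}\max\Big(\frac pq,\frac qp\Big).$$
At $p=1/2$ we have $\rho=1$ and $\lambda=2^{-\theta}$. The condition $\lambda<1$ defines an open interval of parameters around $1/2$.

**Theorem A (complete expansion).** *Assume $\lambda<1$, and let $\varphi,\psi\in C^\theta$.*

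**(a)** *There is a real analytic function $w$ on $\{\lambda<|t|\le1\}$, bilinear in $(\varphi,\psi)$ and given by (3.2), such that for every $\eta\in(\lambda,1)$*
$$\rho^{-n}C_n(\varphi,\psi)=\int_{\eta\le|t|\le1}t^nw(t)\,d\nu(t)+O\big(\eta^n\|\varphi\|_\theta\|\psi\|_\theta\big).$$

**(b)** *There are bounded bilinear forms $\Lambda_j^\pm$ on $C^\theta$ such that for every $N\ge1$*
$$\rho^{-n}C_n(\varphi,\psi)=\sum_{j=0}^{N-1}\frac{\Lambda_j^+(\varphi,\psi)+(-1)^n\Lambda_j^-(\varphi,\psi)}{n^{3/2+j}}+O\Big(\frac{\|\varphi\|_\theta\|\psi\|_\theta}{n^{3/2+N}}\Big).$$
*Here $\Lambda_0^\pm=\sqrt{2/\pi}\,w(\pm1)$. The error is uniform for $p$ in compact subsets of $\{\lambda<1\}$.*

**(c)** *Either $0<\limsup_n\rho^{-n}n^{3/2+j}|C_n|<\infty$ for some integer $j\ge0$, or $C_n=O((\rho\eta)^n)$ for every $\eta>\lambda$. Every $j$ occurs for smooth observables. For an open dense set of pairs in $C^\theta\times C^\theta$, we have $|C_n|\asymp\rho^nn^{-3/2}$ as $n\to\infty$.*

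Now let $p=1/2$. Let $\varepsilon=1$ on $\{x_u<1/2\}$ and $\varepsilon=-1$ elsewhere, and put
$$\varepsilon_j=\varepsilon\circ f^j,\qquad D(\varphi)=\sum_{j\in\mathbb Z}E[\varphi\,\varepsilon_j].$$
We will see that this series converges absolutely for $\varphi\in C^\theta$. Let $N_s(x)=(2\pi s)^{-1/2}e^{-x^2/2s}$ and $H_s(x)=\frac xsN_s(x)$. For $k\ge2$ and $s\in(0,\infty)^k$ define
$$K_k(s)=\sqrt{8\pi}\int_{(0,\infty)^{k-1}}H_{s_1}(x_1)\prod_{i=2}^{k-1}\big[H_{s_i}(x_i-x_{i-1})+H_{s_i}(x_i+x_{i-1})\big]\,H'_{s_k}(x_{k-1})\,dx .$$

The next theorem is our main result.

**Theorem B (correlations of all orders).** *Let $p=1/2$ and $k\ge1$. Let $\varphi_0,\dots,\varphi_k\in C^\theta$ satisfy $E\varphi_i=0$ and $\|\varphi_i\|_\theta\le1$. For integers $0=n_0<\dots<n_k=n$, put $g_i=n_i-n_{i-1}$, $g=\min_i g_i$, and*
$$\mathcal C=E\prod_{i=0}^k\varphi_i\circ f^{n_i}.$$

**(a)** *We have $|\mathcal C|\le C_{k,\theta}\,g^{-1-k/2}$.*

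**(b)** *If $k\ge2$, $\delta>0$ and $g\ge\delta n$, then*
$$n^{1+k/2}\,\mathcal C=\big(\Lambda_0^++(-1)^n\Lambda_0^-\big)(\varphi_0,\varphi_k)\ K_k\Big(\frac{g_1}n,\dots,\frac{g_k}n\Big)\prod_{i=1}^{k-1}D(\varphi_i)+O_{k,\theta,\delta}(n^{-1/4}).$$

**(c)** *The function $K_k$ is real analytic, and it is nonzero on an open dense subset of the simplex $\{\sum s_i=1\}$. The exponent $1+k/2$ is optimal for every $k$. It is attained by $\varphi_0=\varphi_k=x_c-\frac12$ and $\varphi_i=x_u-\frac12$ for $0<i<k$, up to normalization.*

The case $k=1$ gives the optimal rate of [TT]. Note that the four-point function has order $n^{-5/2}$, which is larger than a product of two two-point functions.

Finally, for $\beta>0$ let $C^{\log,\beta}$ be the space of functions with
$$\|\varphi\|_{\log,\beta}=\|\varphi\|_\infty+\sup_{x\ne y}|\varphi(x)-\varphi(y)|\Big(\log\frac4{|x-y|}\Big)^\beta<\infty .$$
It contains every $C^\theta$.

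**Theorem C (sharp regularity).** *Let $p=1/2$.*

**(a)** *If $\beta>3/2$, then $|C_n(\varphi,\psi)|\le C_\beta\|\varphi\|_{\log,\beta}\|\psi\|_{\log,\beta}\,n^{-3/2}$.*

**(b)** *There are $\varphi\in C^{\log,3/2}$ and a smooth $\psi$ with $n^{3/2}C_{2n}(\varphi,\psi)\to\infty$.*

**(c)** *If $\beta>3/2$, $\varphi\in C^{\log,\beta}$ and $E\varphi=0$, then $t\mapsto n^{-1/2}\sum_{0\le j<\lfloor nt\rfloor}\varphi\circ f^j$ converges in law to a Brownian motion with variance $\sigma^2=C_0(\varphi,\varphi)+2\sum_{n\ge1}C_n(\varphi,\varphi)\ge0$.*

### Method

The reduction to the central coordinate and the link with a random walk with an absorbing wall come from [TT]. We replace the norm inequalities used there by identities, using the Wold decomposition of an isometry and the spectral representation of a random walk in the style of Karlin and McGregor [KM].

The main new step is Lemma 4. It shows that, to leading order, an intermediate observable $\varphi$ acts like $D(\varphi)\varepsilon$. This reduces Theorem B to joint moments of the steps of a random Dyck path. Related path correlations, with Brownian excursion limits, appear for the Motzkin spin chain [Mo].

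## 2. The central chain and local observables

### The Markov property

Regard the base-$M$ digits of $x_c$ as a stack, with the first digit on top. The first line in the definition of $f$ *pushes* the digit $j$, and the second line *pops* it.

The map $f$ is a skew product over a piecewise affine full-branch map $\tau_u$ of $x_u$. This map has $M$ branches of length $p/M$ and one of length $q$. Likewise $f^{-1}$ is a skew product over a piecewise affine full-branch map $\tau_s$ of $x_s$. This map has one branch of length $p$, on which $f^{-1}$ pops, and $M$ branches of length $q/M$, on which $f^{-1}$ pushes.

Put $X_j=x_c\circ f^j$. Let $\mathcal F_j^+$ and $\mathcal F_j^-$ be the $\sigma$-algebras generated by $(x_u,x_c)\circ f^j$ and $(x_c,x_s)\circ f^j$. The formulas for $f^{\pm1}$ show that $\mathcal F_j^+$ decreases and $\mathcal F_j^-$ increases with $j$. Lebesgue measure is an invariant product measure, so
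$$E[Y\mid\mathcal F_j^-]=E[Y\mid X_j]\quad\text{for integrable $\mathcal F_j^+$-measurable }Y.\tag{2.1}$$

Let $Tx=Mx\bmod1$. On $L^2[0,1]$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$, define
$$Uh=h\circ T,\qquad Lh(x)=\frac1M\sum_{j=0}^{M-1}h\Big(\frac{x+j}M\Big),\qquad Q=pL+qU.$$
Then $L=U^*$, $LU=I$, and $E[h(X_1)\mid X_0]=(Qh)(X_0)$.

Put $W_j=L^j$ for $j\ge0$ and $W_j=U^{-j}$ for $j<0$. Thus $L^aU^b=W_{a-b}$ for all $a,b\ge0$.

### Local observables

Let $\omega_j$ record the move from time $j$ to time $j+1$: whether it is a push or a pop, and the digit involved. It is measurable for both $\mathcal F_j^+$ and $\mathcal F_{j+1}^-$. For every $p$, put $\varepsilon_j=1$ for a push and $\varepsilon_j=-1$ for a pop.

Let $\mathcal G_r$ be generated by $\omega_{-r},\dots,\omega_{r-1}$ and the first $r$ digits of $x_c$. Call a function *$r$-local* if it is $\mathcal G_r$-measurable. Such a function is measurable for both $\mathcal F^+_{-r}$ and $\mathcal F_r^-$.

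In $r$ steps in either time direction, every popped digit is one of the first $r$ digits of $x_c$, or was pushed during those steps. Hence the atoms of $\mathcal G_r$ are exactly the boxes
$$(r\text{-cylinder of }\tau_u)\times(r\text{-cylinder of }T)\times(r\text{-cylinder of }\tau_s).$$
Their sides are at most $\max(p,q)^r$. For $\varphi\in C^\theta$ put $\varphi^{[r]}=E(\varphi\mid\mathcal G_r)-E(\varphi\mid\mathcal G_{r-1})$. Then
$$\varphi-E\varphi=\sum_{r\ge1}\varphi^{[r]},\qquad E\varphi^{[r]}=0,\qquad\|\varphi^{[r]}\|_\infty\le4\kappa^r\|\varphi\|_\theta.\tag{2.2}$$

For an $r$-local function $u$, define an operator $A_u^r$ on $L^2[0,1]$ by
$$(A_u^rh)(X_{-r})=E[u\,h(X_r)\mid X_{-r}].$$
Its norm is at most $\|u\|_\infty$.

**Lemma 1.** *If $u$ is $r$-local and $R\ge r$, then $A_u^R=Q^{R-r}A_u^rQ^{R-r}$. If $u_i$ is $r_i$-local and $m_i=n_i-n_{i-1}-r_i-r_{i-1}\ge0$, then*
$$E\prod_{i=0}^ku_i\circ f^{n_i}=\big\langle1,\ A_{u_0}^{r_0}Q^{m_1}A_{u_1}^{r_1}\cdots Q^{m_k}A_{u_k}^{r_k}1\big\rangle .$$

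*Proof.* For the first identity, condition $u\,h(X_R)$ successively on $\mathcal F_r^-$, $\mathcal F_{-r}^-$ and $\mathcal F_{-R}^-$, using (2.1). For the second, condition successively on $\mathcal F_j^-$ for $j=n_k-r_k$, $\,n_{k-1}+r_{k-1}$, $\,n_{k-1}-r_{k-1}$, and so on. At each stage the earlier factors are $\mathcal F_j^-$-measurable, and (2.1) applies to the remaining factor. ∎

The next lemma says that, deep in the stack, $A_u^r$ acts as a convolution.

**Lemma 2.** *Let $u$ be $r$-local and let $S=\sum_{j=-r}^{r-1}\varepsilon_j$. Then*
$$L^{2r}A_u^rU^{2r}=\sum_{i=-r}^rE[u\,1_{\{S=2i\}}]\,W_{2i}.$$
*In particular, if $Eu=0$, then $A_u^r1$ and $(A_u^r)^*1$ belong to $\ker L^{2r}$.*

*Proof.* The variable $y=T^rX_0$ is uniform and independent of $\mathcal G_r$. Write $S=S^-+S^+$, where $S^-$ is the sum over $j<0$. The digits of $y$ are not touched between times $-r$ and $r$. There are $r+S^+$ digits above them at time $r$, and $r-S^-$ at time $-r$. Therefore
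$$T^{2r}X_r=T^{r-S^+}y,\qquad T^{2r}X_{-r}=T^{r+S^-}y.$$
Conditioning on $\mathcal G_r$ gives
$$\langle U^{2r}\tilde h,A_u^rU^{2r}h\rangle=E\big[u\,\langle U^{r+S^-}\tilde h,U^{r-S^+}h\rangle\big]=E\big[u\,\langle\tilde h,W_Sh\rangle\big].$$
This is the stated identity. For the last assertion, apply it and its adjoint to the function $1$. ∎

### A spectral formula

Let $\mathcal K=\ker L$. The spaces $U^j\mathcal K$ are mutually orthogonal. The operator $P_\ell=I-U^\ell L^\ell$ is the orthogonal projection onto $\ker L^\ell=\bigoplus_{j<\ell}U^j\mathcal K$. Explicitly, each $\Phi\in\ker L^\ell$ equals $\sum_{j<\ell}U^j\Phi_j$, with $\Phi_j=(I-UL)L^j\Phi\in\mathcal K$.

Let $V_j$ be the Chebyshev polynomials of the second kind. They are orthonormal for $\nu$ and satisfy $2tV_j=V_{j-1}+V_{j+1}$, with $V_{-1}=0$. If $t=(z+z^{-1})/2\in\mathbb C$ with $|z|\ge1$, then $|V_j(t)|\le(j+1)|z|^j$. For $c>0$ define the $\mathcal K$-valued polynomial
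$$(\mathcal T_c\Phi)(t)=\sum_{j<\ell}c^jV_j(t)\Phi_j .$$
By Cauchy–Schwarz,
$$\|(\mathcal T_c\Phi)(t)\|\le\ell^{3/2}\big(\max(c,1)|z|\big)^\ell\|\Phi\|.\tag{2.3}$$

**Lemma 3.** *Let $\gamma=\sqrt{p/q}$. For $\Phi,\Psi\in\bigcup_\ell\ker L^\ell$ and $m\ge0$,*
$$\langle\Phi,Q^m\Psi\rangle=\int(\rho t)^m\big\langle(\mathcal T_{1/\gamma}\Phi)(t),(\mathcal T_\gamma\Psi)(t)\big\rangle\,d\nu(t).$$

*Proof.* The case $m=0$ is orthonormality. Since $p\gamma^{j-1}V_{j-1}+q\gamma^{j+1}V_{j+1}=\rho t\,\gamma^jV_j$, we have $\mathcal T_\gamma Q\Psi=\rho t\,\mathcal T_\gamma\Psi$. The general case follows. ∎

We will also use the beta integral bound
$$\int|t|^m(1-t^2)^j\,d\nu(t)\le C_j(m+1)^{-3/2-j}.\tag{2.4}$$

## 3. Proof of Theorem A

Normalize $\|\varphi\|_\theta,\|\psi\|_\theta\le1$. By Lemma 2 we may define
$$F_r=\rho^{-r}\,\mathcal T_{1/\gamma}\big((A^r_{\varphi^{[r]}})^*1\big),\qquad G_r=\rho^{-r}\,\mathcal T_\gamma\big(A^r_{\psi^{[r]}}1\big).$$
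By (2.2) and (2.3) with $\ell=2r$,
$$\|F_r(t)\|,\ \|G_r(t)\|\le Cr^{3/2}(\lambda|z|^2)^r.\tag{3.1}$$
Put
$$F(t)=\sum_{r\ge1}t^{-r}F_r(t),\qquad G(t)=\sum_{r\ge1}t^{-r}G_r(t),\qquad w(t)=\langle F(t),G(t)\rangle,\tag{3.2}$$
with the inner product extended bilinearly to the complexification of $\mathcal K$.

These series converge locally uniformly on the open set $\{t\in\mathbb C:|t|>\lambda|z|^2\}$. Since $|z|=1$ on $[-1,1]$, this set contains all real $t$ with $\lambda<|t|\le1$. Thus $F$, $G$ and $w$ are holomorphic near those points. By Cauchy's estimates, each of their derivatives is bounded for real $t$ with $\eta\le|t|\le1$. The bound depends only on the order of the derivative, on $\eta$, and on an upper bound less than $\eta$ for $\lambda$.

**(a)** Define
$$e_{r,s}=\rho^{-n}C_n(\varphi^{[r]},\psi^{[s]})-\int_{|t|\ge\eta}t^{n-r-s}\langle F_r(t),G_s(t)\rangle\,d\nu(t).$$
The error in (a) is $\sum_{r,s}e_{r,s}$. We claim that
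$$|e_{r,s}|\le C(rs)^{3/2}\lambda^{r+s}\eta^{n-r-s}.$$

If $r+s\le n$, Lemmas 1 and 3 show that $\rho^{-n}C_n(\varphi^{[r]},\psi^{[s]})$ is the integral of the same integrand over all of $[-1,1]$. So $e_{r,s}$ is the integral over $|t|<\eta$, and (3.1) gives the claim.

If $r+s>n$, the first term of $e_{r,s}$ is at most $16\rho^{-n}\kappa^{r+s}\le16\lambda^{r+s}$ in absolute value, and $\eta^{n-r-s}\ge1$. In the second term $|t|^{n-r-s}\le\eta^{n-r-s}$, so (3.1) again gives the claim.

Since $\lambda<\eta$, summing over $r$ and $s$ gives $O(\eta^n)$.

**(b)** Substitute $t=\pm e^{-y}$. The integral in (a) becomes
$$\frac2\pi\int_0^{\log(1/\eta)}e^{-ny}y^{1/2}\big(a_+(y)+(-1)^na_-(y)\big)\,dy,\qquad a_\pm(y)=e^{-y}\sqrt{\frac{1-e^{-2y}}y}\;w(\pm e^{-y}).$$
The functions $a_\pm$ are analytic on the closed interval of integration. Taylor's formula at $0$ gives the expansion, with
$$\Lambda_j^\pm=\frac2\pi\,\frac{\Gamma(j+3/2)}{j!}\,a_\pm^{(j)}(0).$$
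In particular $\Lambda_0^\pm=\sqrt{2/\pi}\,w(\pm1)$. For $p$ in a compact subset of $\{\lambda<1\}$ we can use a single $\eta$, so the error is uniform.

**(c)** If some $\Lambda_j^\pm(\varphi,\psi)$ is nonzero, the least such $j$ gives the first alternative. Otherwise $w$ vanishes to infinite order at both $1$ and $-1$. Then $w\equiv0$, and (a) gives the second alternative.

The function $\xi=\sqrt2\cos2\pi x_c$ is a unit vector in $\mathcal K$. For a real polynomial $\Theta$, the function $\psi=\Theta(Q/\rho)\xi$ is a trigonometric polynomial, and Lemma 3 gives
$$C_n(\xi,\psi)=\rho^n\int t^n\Theta(t)\,d\nu(t).$$
The choice $\Theta=(1-t^2)^j$ realizes the exponent $3/2+j$. The choice $\Theta=1+t$ gives $\Lambda_0^+\ne0=\Lambda_0^-$, because the coefficients in (b) are determined by the sequence $(C_n)$.

So $(\Lambda_0^+)^2-(\Lambda_0^-)^2$ is a nonzero continuous polynomial on $C^\theta\times C^\theta$. It is therefore nonzero on an open dense set, and there $|C_n|\asymp\rho^nn^{-3/2}$. ∎

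**The neutral case.** From now on $p=1/2$. Then $Q$ is a self-adjoint contraction. The map $\mathcal T=\mathcal T_1$ is an isometry into $L^2(\nu;\mathcal K)$ that turns $Q$ into multiplication by $t$.

As an example, write $x_c-\frac12=\sum_{j\ge0}M^{-j-1}U^jd$, where $d\in\mathcal K$ is the centered first digit and $\|d\|^2=(M^2-1)/12$. The generating function $\sum_jV_j(t)y^j=(1-2ty+y^2)^{-1}$ gives
$$C_n(x_c,x_c)=\frac{M^2(M^2-1)}{12}\int\frac{t^n\,d\nu(t)}{(M^2-2Mt+1)^2},\qquad\Lambda_0^\pm(x_c,x_c)=\sqrt{\frac2\pi}\,\frac{M^2(M^2-1)}{12(M\mp1)^4}.\tag{3.3}$$

## 4. Proof of Theorem B

### Operator estimates

Let $\nabla=(L-U)/2$, so that $E[\varepsilon\,h(X_1)\mid X_0]=(\nabla h)(X_0)$. For $m\ge1$,
$$\|Q^mP_\ell\|\le C\ell^{3/2}m^{-3/4},\qquad\|(I-Q^2)Q^m\|\le Cm^{-1},\qquad\|\nabla Q^m\|\le Cm^{-1/2}.\tag{4.1}$$
The first bound follows from (2.3) and (2.4). The second is the spectral theorem. For the third, the parallelogram law gives $\|\nabla h\|^2+\|Qh\|^2\le\|h\|^2$. Hence $\|\nabla Q^mh\|^2\le\langle h,(I-Q^2)Q^{2m}h\rangle$, and the second bound applies.

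If $j\notin[-r,r-1]$, then $\varepsilon_j$ has mean zero and is independent of $\mathcal G_r$. So for $r$-local $u$ we have $D(u)=E[uS]$, with $S$ as in Lemma 2, and $|D(u)|\le2r\|u\|_\infty$. By (2.2), the series defining $D(\varphi)$ converges absolutely for $\varphi\in C^\theta$, and $D(\varphi)=\sum_rD(\varphi^{[r]})$. The $\varepsilon_j$ are independent, so $D(\varepsilon)=1$.

For a centered function $\varphi$ and $R\ge1$, put
$$\mathcal A_\varphi=A^{2R}_{E(\varphi\mid\mathcal G_R)}=\sum_{r=1}^RQ^{2R-r}A^r_{\varphi^{[r]}}Q^{2R-r}.$$
In particular $\mathcal A_\varepsilon=Q^{2R}\nabla Q^{2R-1}$, and $\|\mathcal A_\varepsilon\|\le CR^{-1/2}$ by (4.1).

**Lemma 4 (intermediate observables).** *If $E\varphi=0$ and $\|\varphi\|_\theta\le1$, then*
$$\|\mathcal A_\varphi-D(\varphi)\mathcal A_\varepsilon\|\le CR^{-3/4}.$$

*Proof.* We first show that if $v$ is $r$-local and $Ev=D(v)=0$, then
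$$\|Q^mA_v^rQ^m\|\le Cr^4\|v\|_\infty\,m^{-3/4}\qquad(m\ge1).\tag{4.2}$$

Put $c_i=E[v1_{\{S=2i\}}]$. The assumptions say that $\sum c_i=\sum ic_i=0$. Define $b_l=\sum_ic_i\max(i-l,0)$. Then $b_l=0$ for $|l|\ge r$, and
$$b_{l+1}-2b_l+b_{l-1}=c_l,\qquad\sum_l|b_l|\le4r^2\|v\|_\infty.$$

Let $B=\sum_lb_lW_{2l}$, $\Delta=4(Q^2-I)$ and $\ell=2r$. Since $\ell\ge2$, we have $\Delta U^\ell=U^{\ell+2}-2U^\ell+U^{\ell-2}$. Hence
$$L^\ell B\Delta U^\ell=\sum_lb_l(W_{2l-2}-2W_{2l}+W_{2l+2})=\sum_ic_iW_{2i}.$$

By Lemma 2, the operator $Z=A_v^r-B\Delta$ satisfies $L^\ell ZU^\ell=0$. Thus $(I-P_\ell)Z(I-P_\ell)=0$, that is,
$$Z=P_\ell Z+(I-P_\ell)ZP_\ell .$$
Both $\|B\|$ and $\|Z\|$ are at most $Cr^2\|v\|_\infty$. Since $Q$ and $P_\ell$ are self-adjoint contractions,
$$\|Q^mA_v^rQ^m\|\le\|B\|\,\|\Delta Q^m\|+2\|Z\|\,\|Q^mP_\ell\|.$$
Now (4.1) proves (4.2).

Apply (4.2) to $v=\varphi^{[r]}-D(\varphi^{[r]})\varepsilon$, with $m=2R-r\ge R$. Since $\|v\|_\infty\le Cr\kappa^r$, summing over $r\le R$ gives
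$$\Big\|\mathcal A_\varphi-\sum_{r\le R}D(\varphi^{[r]})\,\mathcal A_\varepsilon\Big\|\le CR^{-3/4}.$$
The tail $\sum_{r>R}|D(\varphi^{[r]})|$ is exponentially small in $R$. ∎

**Lemma 5 (first and last observables).** *Let $\varphi,\psi$ be centered with $C^\theta$ norms at most $1$, and let $F,G$ be as in (3.2). Define $\zeta_0,\zeta_1,\xi_0,\xi_1\in\mathcal K$ by $\zeta_0\pm\zeta_1=F(\pm1)$ and $\xi_0\pm\xi_1=G(\pm1)$. Then, in $L^2[0,1]$,*
$$\mathcal A_\varphi^*1=Q^{2R}(\zeta_0+Q\zeta_1)+O(R^{-7/4}),\qquad\mathcal A_\psi1=Q^{2R}(\xi_0+Q\xi_1)+O(R^{-7/4}).$$
*Both main terms are $O(R^{-3/4})$.*

*Proof.* The four vectors have bounded norm, so the last assertion follows from (4.1). Fix $\eta\in(\kappa,1)$. The image of $\mathcal A_\psi1-Q^{2R}(\xi_0+Q\xi_1)$ under $\mathcal T$ is
$$\sum_{r\le R}t^{2R-r}G_r(t)-t^{2R}(\xi_0+t\xi_1).$$
By (3.1) this is $O(\eta^R)$ for $|t|<\eta$. For $\eta\le|t|\le1$ it equals $t^{2R}(G(t)-\xi_0-t\xi_1)$, up to an error exponentially small in $R$.

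The function $G(t)-\xi_0-t\xi_1$ vanishes at $\pm1$ and has bounded derivative on these two intervals. So it is $O(1-t^2)$ there. By (2.4) with $j=2$, the $L^2(\nu;\mathcal K)$ norm of the displayed function is $O(R^{-7/4})$. The proof for $\mathcal A_\varphi^*1$ is the same, with $F$ in place of $G$. ∎

### Proof of (a), and reduction of (b)

We may assume $g\ge8$. Take $R=\lfloor g/4\rfloor$. Replacing each $\varphi_i$ by $E(\varphi_i\mid\mathcal G_R)$ changes $\mathcal C$ by $O(\kappa^R)$. Lemma 1 therefore gives
$$\mathcal C=\big\langle\mathcal A_{\varphi_0}^*1,\ Q^{g_1-4R}\mathcal A_{\varphi_1}Q^{g_2-4R}\cdots\mathcal A_{\varphi_{k-1}}Q^{g_k-4R}\mathcal A_{\varphi_k}1\big\rangle+O(\kappa^R).$$
By Lemma 5 the two end vectors are $O(R^{-3/4})$. By Lemma 4 each of the $k-1$ intermediate operators $\mathcal A_{\varphi_i}$ has norm $O(R^{-1/2})$. The product of these bounds is $O(R^{-1-k/2})$, which proves (a).

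Now let $k\ge2$, and replace each factor by its main term from Lemma 4 or Lemma 5. Each error term is smaller than the bound just used by a factor $O(R^{-1/4})$. With $\zeta_\alpha,\xi_{\alpha'}$ defined from the pair $(\varphi_0,\varphi_k)$, we get
$$\mathcal C=\prod_{i=1}^{k-1}D(\varphi_i)\sum_{\alpha,\alpha'\in\{0,1\}}\big\langle\zeta_\alpha,\ Q^{g_1+\alpha}\,\nabla Q^{g_2-1}\cdots\nabla Q^{g_k-1}\,Q^{\alpha'}\xi_{\alpha'}\big\rangle+O(g^{-5/4-k/2}).\tag{4.3}$$

On $\ell^2(\{1,2,\dots\})$, with the convention $v(0)=0$, define
$$(Jv)(i)=\frac{v(i+1)+v(i-1)}2,\qquad(\partial v)(i)=\frac{v(i+1)-v(i-1)}2.$$
For $\xi\in\mathcal K$, the map $v\mapsto\sum_iv(i)U^{i-1}\xi$ intertwines $J$ with $Q$ and $\partial$ with $\nabla$. Consider the matrix entry
$$\mathcal W(m_1,\dots,m_k)=\big(J^{m_1}\,\partial J^{m_2-1}\cdots\partial J^{m_k-1}\big)(1,1).$$
The $(\alpha,\alpha')$ term of the sum in (4.3) is then
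$$\langle\zeta_\alpha,\xi_{\alpha'}\rangle\,\mathcal W(g_1+\alpha,g_2,\dots,g_{k-1},g_k+\alpha').\tag{4.4}$$

### The scaling limit

**Lemma 6.** *Let $k\ge2$, $m=\sum m_i$ and $s_i=m_i/m\ge\delta>0$. If $m$ is odd, then $\mathcal W=0$. If $m$ is even, then*
$$\mathcal W(m_1,\dots,m_k)=\sqrt{8/\pi}\;m^{-1-k/2}\big(K_k(s)+O_{k,\delta}(m^{-1/2})\big).$$

*Proof.* The odd case follows from parity. Assume $m$ is even.

Let $\mu_l(j)$ be the probability that simple random walk started at $0$ is at $j$ at time $l$. Put $\chi_l(j)=\frac jl\mu_l(j)$. The reflection principle gives $J^l(i,j)=\mu_l(j-i)-\mu_l(j+i)$, and the right side vanishes at $i=0$. The binomial identity $\mu_{l-1}(j\mp1)=\mu_l(j)(1\pm j/l)$ then yields
$$
\begin{aligned}
J^l(1,j)&=2\chi_{l+1}(j),\\
(\partial J^{l-1})(i,j)&=\chi_l(j-i)+\chi_l(j+i),\\
(\partial J^{l-1})(i,1)&=\frac2l\,\mu_{l+1}(i)\Big(1-\frac{i^2}{l+1}\Big).
\end{aligned}\tag{4.5}
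$$

For $j\equiv l\pmod2$ we use the classical local limit estimates
$$|\mu_l(j)-2N_l(j)|\le Cl^{-3/2},\qquad\mu_l(j)\le Cl^{-1/2}e^{-cj^2/l}$$
(see [LL, Chapter 2]). They give two bounds for the same difference, whose geometric mean is
$$|\mu_l(j)-2N_l(j)|\le Cl^{-1}e^{-cj^2/l}.$$
Here and below $c>0$ may decrease from line to line.

Expand $\mathcal W$ as a sum over intermediate positions $j_1,\dots,j_{k-1}\ge1$. Only those with $j_i\equiv1+m_1+\dots+m_i\pmod2$ contribute. For these, every $\mu$ arising from (4.5) has an argument of the correct parity. With $x_i=j_i/\sqrt m$, the first, intermediate and last factors are respectively
$$
\begin{aligned}
&4m^{-1}\big(H_{s_1}(x_1)+O(m^{-1/2}e^{-cx_1^2})\big),\\
&2m^{-1}\big(H_{s_i}(x_i-x_{i-1})+H_{s_i}(x_i+x_{i-1})+O(m^{-1/2}e^{-c(x_i-x_{i-1})^2})\big),\\
&4m^{-3/2}\big(H'_{s_k}(x_{k-1})+O(m^{-1/2})\big).
\end{aligned}
$$

The integrand defining $K_k$, and its gradient in $x$, are bounded by $C\exp\big(-cx_1^2-c\sum_{i=2}^{k-1}(x_i-x_{i-1})^2\big)$. So its Riemann sum with mesh $2/\sqrt m$ differs from its integral by $O(m^{-1/2})$. The displayed errors contribute $O(m^{-1/2})$ to this Riemann sum as well. The total prefactor is
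$$4m^{-1}\,(2m^{-1})^{k-2}\,4m^{-3/2}\,(\sqrt m/2)^{k-1}=8m^{-1-k/2}.$$
Since $8/\sqrt{8\pi}=\sqrt{8/\pi}$, the lemma follows. ∎

### Proof of (b) and (c)

The integrand of $K_k$ is holomorphic in $s$ for $\operatorname{Re}s_i>0$, with locally uniform Gaussian bounds. So $K_k$ is real analytic on $(0,\infty)^k$. In particular, the shifts by $\alpha$ and $\alpha'$ in (4.4) change its value in Lemma 6 by only $O(1/n)$.

By Lemma 6, $n^{1+k/2}$ times the sum in (4.3) equals
$$\sqrt{2/\pi}\;K_k\Big(\frac{g_1}n,\dots,\frac{g_k}n\Big)\sum_{\alpha,\alpha'}\big(1+(-1)^{n+\alpha+\alpha'}\big)\langle\zeta_\alpha,\xi_{\alpha'}\rangle+O(n^{-1/2}).$$
The last sum is
$$\langle F(1),G(1)\rangle+(-1)^n\langle F(-1),G(-1)\rangle=w(1)+(-1)^nw(-1).$$
This proves (b).

For (c), a Gaussian integral gives
$$K_2(s_1,s_2)=\sqrt{\frac2\pi}\,\frac{s_2-s_1}{\sqrt{s_1s_2}}\qquad(s_1+s_2=1),$$
so $K_2\not\equiv0$. The function $\sqrt{2\pi s_1}\,H_{s_1}$ is a probability density on $(0,\infty)$ that concentrates at $0$ as $s_1\to0$. In the definition of $K_k$ it is integrated against a bounded continuous function of $x_1$. Evaluating that function at $x_1=0$ gives, for $k\ge3$,
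$$\lim_{s_1\to0}\sqrt{2\pi s_1}\,K_k(s_1,\dots,s_k)=2K_{k-1}(s_2,\dots,s_k).$$
By induction $K_k\not\equiv0$ for every $k\ge2$. Rescaling $x$ shows that $K_k$ is homogeneous of degree $-1-k/2$, so it does not vanish identically on the simplex. By analyticity it is nonzero on an open dense subset of the simplex.

It remains to check the stated observables. By (3.3), $\Lambda_0^+(x_c,x_c)>\Lambda_0^-(x_c,x_c)>0$. This settles $k=1$.

The function $x_u-\frac12$ is an eigenfunction of the transfer operator of $\tau_u$. Its eigenvalue is the sum of the squared branch lengths, namely $(M+1)/(4M)$. Also $E[(x_u-\frac12)\varepsilon]=-\frac14$, and $\varepsilon_j$ depends only on $x_s$ for $j<0$. Hence
$$D\big(x_u-\tfrac12\big)=-\frac14\sum_{j\ge0}\Big(\frac{M+1}{4M}\Big)^j=-\frac M{3M-1}\ne0 .$$
If $(g_1/n,\dots,g_k/n)$ tends to a point of the open simplex where $K_k\ne0$, then (b) gives $|\mathcal C|\asymp g^{-1-k/2}$. ∎

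## 5. Proof of Theorem C

**(a)** Let $u$ and $v$ be centered, and $r$-local and $s$-local respectively. Then for all $n\ge1$
$$|C_n(u,v)|\le C(rs)^{3/2}n^{-3/2}\|u\|_\infty\|v\|_\infty.\tag{5.1}$$
For $n\ge2(r+s)$ this follows from Lemmas 1–3, (2.3) and (2.4). Otherwise $n<4rs$, and the trivial bound suffices.

Now group the scales dyadically. Put $u_0=E(\varphi\mid\mathcal G_1)-E\varphi$ and $u_i=E(\varphi\mid\mathcal G_{2^i})-E(\varphi\mid\mathcal G_{2^{i-1}})$ for $i\ge1$. Then $u_i$ is centered and $2^i$-local, and
$$\varphi-E\varphi=\sum_{i\ge0}u_i,\qquad\|u_i\|_\infty\le C2^{-\beta i}\|\varphi\|_{\log,\beta}.\tag{5.2}$$
Decompose $\psi$ in the same way and sum (5.1). The sum converges because $\beta>3/2$.

**(b)** We use bounded Riesz products, a classical device of Salem and Zygmund. For $l\ge1$, let $B_l$ be the set of the $2^{l-1}$ even integers in $[2^l,2^{l+1})$. As functions of $x=x_c$, put
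$$\psi(x)=\cos2\pi x,\qquad h_l(x)=\operatorname{Im}\prod_{j\in B_l}\Big(1+\mathrm i\,\frac{\cos2\pi M^jx}{|B_l|^{1/2}}\Big),\qquad\varphi=\sum_{l\ge1}2^{-3l/2}h_l .$$

Each $h_l$ is a trigonometric polynomial of degree at most $M^{2^{l+1}}$, and $|h_l|\le e^{1/2}$. Bernstein's inequality gives $|h_l'|\le CM^{2^{l+1}}$. For small $\delta=|x-y|$, choose $l_0$ with $M^{2^{l_0+1}}\le\delta^{-1/2}<M^{2^{l_0+2}}$. Splitting the series at $l_0$ gives
$$|\varphi(x)-\varphi(y)|\le C\delta^{1/2}+C2^{-3l_0/2}\le C|\log\delta|^{-3/2}.$$
Thus $\varphi\in C^{\log,3/2}$.

Expand the product defining $h_l$, and consider a term with at least two cosines whose largest index is $j$. The indices are distinct and even. So each frequency of this term has absolute value in $[\frac23M^j,\frac43M^j]$ and different from $M^j$, and is therefore not a power of $M$.

It follows that $c_j=\langle\varphi,U^j\psi\rangle$ equals $\frac12\,2^{-3l/2}|B_l|^{-1/2}$ for $j\in B_l$, and vanishes for all other $j$. Hence $c_j\ge0$ and $\sum_{j\text{ even}}(j+1)c_j=\infty$. Finally,
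$$C_n(\varphi,\psi)=\langle\varphi,Q^n\psi\rangle=\sum_{j\ge0}J^n(1,j+1)\,c_j .$$
For fixed even $j$, (4.5) gives $n^{3/2}J^n(1,j+1)\to\sqrt{8/\pi}\,(j+1)$ along even $n$. Fatou's lemma proves (b).

**(c)** Put $\Pi_j=E(\cdot\mid\mathcal F_j^-)-E(\cdot\mid\mathcal F_{j-1}^-)$. We use Hannan's criterion [H], in the non-adapted form of [DMV]. It states that if $f$ is ergodic, $\varphi=\sum_{j\in\mathbb Z}\Pi_j\varphi$ and $\sum_j\|\Pi_j\varphi\|_2<\infty$, then the invariance principle holds with
$$\sigma^2=\lim_{n\to\infty}\frac1n E\Big(\sum_{j<n}\varphi\circ f^j\Big)^2 .$$
By (a), $f$ is mixing and this limit is the stated series.

Let $u$ be centered and $r$-local, and put $\Psi=A_u^r1\in\ker L^{2r}$. Then $u$ is $\mathcal F_r^-$-measurable. Moreover $E(u\mid\mathcal F^-_{-r-m})=(Q^m\Psi)(X_{-r-m})$, which tends to $0$ in $L^2$. So $u=\sum_{j\le r}\Pi_ju$. For $m\ge0$, (2.3) and (2.4) give
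$$\|\Pi_{-r-m}u\|_2^2=\|Q^m\Psi\|^2-\|Q^{m+1}\Psi\|^2=\int t^{2m}(1-t^2)\|(\mathcal T\Psi)(t)\|^2\,d\nu\le\frac{Cr^3\|u\|_\infty^2}{(m+1)^{5/2}}.$$
The remaining $2r$ projections each have norm at most $\|u\|_\infty$. Hence $\sum_j\|\Pi_ju\|_2\le Cr^{3/2}\|u\|_\infty$. Summing over the decomposition (5.2) verifies both hypotheses on $\varphi$. ∎
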